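\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\def\R{\mathbb R}
\def\pa{\partial}
\def\var{\varepsilon}
\def\ls{\lesssim}
\def\la{\lessapprox}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[Stability and instability of blow up on a circle]{Log log blow up on a circle: stability at the critical regularity and instability without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the focusing quintic Schr\"odinger equation on a rotationally symmetric surface, Godet obtained log log blow up on a circle for an open set of radial data in $H^2$. We prove that this regime is stable under radial perturbations in the scaling critical space $H^{1/2}$ whenever the surface is compact or has bounded geometry. We also prove that the symmetry cannot be dropped: each of these data is a limit, in every Sobolev space that contains it, of data whose solution blows up at a single point.
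\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete Riemannian surface. This paper concerns the singularities of
\begin{equation}\label{nls}
i\pa_tu+\Delta u+F(u)=0,\qquad F(u)=|u|^4u .
\end{equation}
The flow preserves the mass $\int|u|^2$ and the energy $E(u)=\frac12\int|\nabla u|^2-\frac16\int|u|^6$. The Sobolev exponent left invariant by the Euclidean scaling is $1/2$.

\medskip

We first review the flat case. On the line, the quintic equation is $L^2$-critical and has solutions that concentrate at the scale
\begin{equation}\label{loglog}
\lambda_*(t)=\left(\frac{2\pi(T-t)}{\log|\log(T-t)|}\right)^{1/2}.
\end{equation}
They were constructed by Perelman \cite{Per}. Their description and stability in $H^1$ are due to Merle and Rapha\"el \cite{MR03,MR05,MR05b,MR06,R05}. For $L^2$-critical equations, stability below the energy space was proved in \cite{CR}; see \cite{MMSZ} for high dimensions. Rapha\"el \cite{R06} used the one dimensional dynamics to obtain blow up on a circle for (\ref{nls}) in $\R^2$, for an open set of radial $H^1$ data. Blow up on a sphere of $\R^d$ is stable for radial data in $H^d$ \cite{RS09}, and in $H^1$ if $d=3$ \cite{HR12}. Axially symmetric analogues for the cubic equation are in \cite{HR11,Zw}, and solutions with several concentric spheres are in \cite{Zh}.

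\medskip

On curved surfaces the closest result is that of Godet \cite{G}, who obtained Rapha\"el's regime on rotationally symmetric surfaces satisfying a growth condition. A compact surface has no local smoothing effect. For this reason he relied on the $H^2$ modified energy method of \cite{RS09}, and his set of data is open among radial functions of $H^2$.

Two questions remain: how rough may the perturbation be, and must it be radial? Here is a short form of our answer. The full statements are Theorems \ref{stab} and \ref{instab}.

\begin{thm}\label{short}
Let $M$ be a rotationally symmetric surface, compact or of bounded geometry. There is a nonempty open set $\mathcal P$ of radial data in $H^{1/2}(M)$, which contains the data of \cite{G}, with the following properties.

\noindent (i) Every solution with data in $\mathcal P$ blows up on a circle, at a scale equivalent to (\ref{loglog}).

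\noindent (ii) For every $m\ge1/2$, every element of $\mathcal P\cap H^m$ is a limit in $H^m(M)$ of nonradial data whose solution blows up at exactly one point.
\end{thm}

Thus the stability theorem of \cite{G} holds in the whole range $m\geq 1/2$ allowed by scaling, and its nonradial version fails for every $m$. To our knowledge both statements are new in $\R^2$ as well.

\begin{rem}
If one only asks for an open set in $H^\sigma$ with $\sigma>3/4$, for instance in the energy space, no upper bound on the growth of the metric is needed.
\end{rem}

\begin{rem}
In (ii), the point can be replaced by any nonempty closed set of angles. The mechanism is a blow up time that depends on the angle. It differs from the transverse instability of line solitons studied in \cite{RT}, which costs only a subpolynomial factor here (Lemma \ref{flat}).
\end{rem}

\begin{rem}
We do not describe the evolution of a generic nonradial perturbation, and we say nothing about solutions far from the radial class.
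\end{rem}

\section{Preliminaries}

We write $\|\cdot\|$ for the $L^2$ norm, $(f,g)=\re\int f\bar g$, and $F'(v)w=3|v|^4w+2|v|^2v^2\bar w$. The notation $A\approx B$ means $A\ls B\ls A$. Near a blow up time $T$, $A\la B$ means that $A\le C_\delta(T-t)^{-\delta}B$ for every $\delta>0$.

\subsection{Geometrical setting}
As in \cite{G}, $g=dr^2+h(r)^2d\theta^2$ with $r\in(0,\rho)$ and $\theta\in S^1$. Either $\rho=\pi$ and there are two poles, or $\rho=\infty$ and there is one. The function $h$ is smooth and positive; it is odd about each pole, where $|h'|=1$. If $\rho=\infty$ we consider the following conditions on $r\geq1$:
\[
(\mathrm H_0)\ \ \inf h>0,\qquad(\mathrm H_1)\ \ |h'|\le Ch,\qquad(\mathrm H_\infty)\ \ |h^{(k)}|\le C_kh\ \text{ for all }k .
\]
They are void if $M$ is compact. We always assume $(\mathrm H_0)$, without which a radial $H^1$ function need not have finite energy. Bounded geometry means $(\mathrm H_0)$ and $(\mathrm H_\infty)$; this covers the Euclidean and hyperbolic planes. The hypothesis of \cite{G} is written $h'\le Ch$. The proof of \cite[Proposition 1]{G} uses $(\mathrm H_0)$ and $(\mathrm H_1)$, and we read it in that sense.

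Let $H^\sigma$ be the domain of $(1-\Delta)^{\sigma/2}$ and $H^\sigma_{\rm r}$ its radial part. Outside fixed neighborhoods of the poles, radial functions satisfy the one dimensional inequality
\begin{equation}\label{sob}
|f(r)|^2\ls\|f\|\,\|f\|_{H^1}.
\end{equation}
For $0\le\sigma\le1$, $\|f\|_{H^\sigma}^2$ is a Dirichlet form, so that
\begin{equation}\label{prod}
\|fg\|_{H^\sigma}\ls\|f\|_{L^\infty}\|g\|_{H^\sigma}+\|g\|_{L^\infty}\|f\|_{H^\sigma}.
\end{equation}

\subsection{A radial smoothing estimate}
A radial wave of frequency $K$ crosses a given circle at speed about $K$. The next lemma expresses this without any assumption at infinity. Put $\mathsf m_K(r)=\min(K,1/h(r))^{1/2}$.

\begin{lem}\label{smooth}
Fix $R\in[2,\infty)$, with $R=\pi$ if $M$ is compact. Let $K\ge1$, let $f$ be radial with $\sqrt{-\Delta}$-spectrum in $[K-1,2K]$, and let $z=e^{it\Delta}f$. For $r\le R$ and any interval $I$,
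\begin{equation}\label{kato}
\|z(\cdot,r)\|_{L^2(I)}+K^{-1}\|\pa_rz(\cdot,r)\|_{L^2(I)}\ls\mathsf m_K(r)\,(|I|+K^{-1})^{1/2}\|f\|.
\end{equation}
Moreover $\|z\|_{L^4((0,1),L^\infty(M))}\ls K^{3/4}\log(2K)\|f\|$.
\end{lem}

\begin{proof}
Elliptic regularity handles bounded $K$, so let $K$ be large. We claim that for radial $\phi$, $\mu\approx K$ and $r\le R$,
\begin{equation}\label{cluster}
|\phi(r)|+\mu^{-1}|\phi'(r)|\ls\mathsf m_K(r)\big(\|\phi\|+\mu^{-1}\|(\Delta+\mu^2)\phi\|\big).
\end{equation}
Normalize the bracket to $1$; then $\|\phi'\|\ls\mu$. Let $d$ be the distance to the poles, $v=h^{1/2}\phi$ and $a=(|v|^2+\mu^{-2}|v'|^2)^{1/2}$. Since $v''+\mu^2v=O(d^{-2})v+h^{1/2}(\Delta+\mu^2)\phi$,
\[
|a'|\ls\mu^{-1}d^{-2}a+\mu^{-1}h^{1/2}|(\Delta+\mu^2)\phi|.
\]
Also $a\ls1$ somewhere in $[1,2]$. Gronwall's lemma gives (\ref{cluster}) for $d\ge c/\mu$, for any fixed $c$. In a cap $d\le c/\mu$, integrating $(h\phi')'=h\Delta\phi$ gives $|\phi'|\ls d\mu^2\sup_{\rm cap}|\phi|+\mu$. For small $c$ this implies $\sup_{\rm cap}|\phi|\ls\mu^{1/2}$, and the claim follows.

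It suffices to prove (\ref{kato}) for $I=[0,1/K]$. Take a Schwartz function $\varphi$ with $|\varphi|\ge1$ on $[0,1]$ and $\hat\varphi$ supported in $[-1,1]$. The time Fourier transform of $\varphi(Kt)z$ is supported at frequencies $-\mu^2$ with $\mu\approx K$, and its value $\phi$ there satisfies $\|(\Delta+\mu^2)\phi\|\le K\|\phi\|$. Now (\ref{cluster}) and Plancherel's theorem give (\ref{kato}).

From $\sup_{r\le R}|z|^2\le|z(t,1)|^2+2\int_0^R|z\pa_rz|dr$ and (\ref{kato}) we get $\int_0^1\sup_{r\le R}|z|^2dt\ls K\log K$. Splitting the spectrum into unit intervals and using (\ref{cluster}) gives $|z|\ls K$ for $r\leq R$. These two bounds, and (\ref{sob}) for $r\ge R$, prove the last assertion.
\end{proof}

\subsection{The radial Cauchy problem}
We fix two exponents:
\begin{equation}\label{sigma}
\sigma_0=\tfrac12\ \text{ under }(\mathrm H_\infty),\qquad\sigma_0\in(\tfrac34,1)\ \text{ otherwise},\qquad\sigma_1=\max(\sigma_0,\tfrac78).
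\end{equation}
The letter $\sigma$ stands for either of them. If $\sigma_0=1/2$, let $M_0$ be the round sphere or the Euclidean plane, with $h_0=\sin r$ or $r$. Otherwise let $M_0=M$ and $h_0=h$. On radial functions, $z\mapsto z^\flat=(h/h_0)^{1/2}z$ is unitary and conjugates $\Delta$ to $\Delta_0+W$, where $W$ and $\nabla W$ are bounded. It therefore identifies the spaces $H^\sigma_{\rm r}$.

Let $D=\sqrt{-\Delta_0}$, except on the round sphere, where $D$ is the degree of spherical harmonics. For dyadic $K\ge1$ define $z_K$ by $z_K^\flat=\mathbf 1_{[K-1,2K-1)}(D)z^\flat$. We use the spaces $U^p$ and $V^2$ adapted to $e^{it\Delta_0}$; see \cite{HHK} and \cite[Section 2]{Herr}. Recall that $U^2\subset V^2\subset U^p\subset L^\infty L^2$ for $p>2$, and that an $L^p_t$ bound for free solutions extends to $U^p$. For $|I|\le1$, let $X^\sigma(I)$ be the space of continuous $H^\sigma_{\rm r}$-valued functions with
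\[
\|z\|_{X^\sigma}^2=\sum_KK^{2\sigma}\|z_K^\flat\|^2_{U^2(I)}<\infty .
\]
The $X^\sigma$ norm of a Duhamel integral is bounded by the supremum of the pairings of the source with the functions $v$ such that $\sum K^{-2\sigma}\|v_K\|_{V^2}^2\le1$. The potential $W$ is harmless, since it acts on $H^\sigma$. In particular $\|z\|_{X^\sigma}\ls\|z(t_0)\|_{H^\sigma}+\|(i\pa_t+\Delta)z\|_{L^1H^\sigma}$.

\begin{pro}\label{cauchy}
(i) $X^{\sigma_1}\subset L^4_tL^\infty(M)$. Moreover $X^{\sigma_0}\subset L^q_tL^\infty(\mathcal A)$ for every $q<\infty$ and every compact annulus $\mathcal A$ that avoids the poles.

\noindent(ii) Given $z_*\in H^{\sigma_0}_{\rm r}$, there is $\delta_*>0$ such that, if $I=[t_0,t_1]$ and $|I|+\|z_0-z_*\|_{H^{\sigma_0}}+\|H\|_{L^1(I,H^{\sigma_0})}\le\delta_*$, the radial problem
\[
i\pa_tz+\Delta z+F(z)=H,\qquad z(t_0)=z_0,
\]
has a unique solution in $X^{\sigma_0}(I)$. It depends continuously on $z_0$, and
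\begin{equation}\label{zb}
\|z\|_{X^\sigma}\ls\|z_0\|_{H^\sigma}+\|H\|_{L^1H^\sigma},\qquad\sigma\in\{\sigma_0,\sigma_1\}.
\end{equation}
\end{pro}

\begin{proof}
The first inclusion follows from Lemma \ref{smooth} on $M_0$ and from (\ref{sob}). Write $X=X^{\sigma_0}$ and let $\mathcal D$ be the Duhamel operator. We shall find a norm $Z(I)\ls X(I)$, which for a fixed element of $X$ tends to $0$ with $|I|$, such that
\begin{equation}\label{multi}
\begin{aligned}
\|\mathcal DF(z)\|_{X^\sigma}&\ls\|z\|_X^2\|z\|_Z^2\|z\|_{X^\sigma},\\
\|\mathcal D(F(z)-F(z'))\|_X&\ls(\|z\|_X+\|z'\|_X)^3(\|z\|_Z+\|z'\|_Z)\|z-z'\|_X .
\end{aligned}
\end{equation}
Then (ii) follows by contraction in a set that is bounded in $X$ and small in $Z$. If $\sigma_0>3/4$, take $Z=L^4L^\infty$ and use (\ref{prod}), as in \cite{BGT}. In that case the second inclusion follows from (\ref{sob}).

Let $\sigma_0=1/2$. We adapt the method of \cite{Herr}; below, $\mathsf m_K$ refers to $M_0$. If $J\subset[K-1,2K-1)$ is an interval of length at most $\ell$, with $\ell\ge1$, and $4<p\le\infty$, then
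\[
\|(e^{it\Delta_0}\mathbf 1_J(D)f)(r)\|_{L^p(0,1)}\ls\ell^{\frac12-\frac2p}\,\mathsf m_K(r)\|f\| .
\]
On the sphere, this follows from the bound $O(\mathsf m_K)$ for normalized zonal harmonics and from Bourgain's inequality $\|\sum_{k\in J}c_ke^{-it(k+1/2)^2}\|_{L^p(0,1)}\ls\ell^{1/2-2/p}\|c\|_{\ell^2}$, in the form \cite[Lemma 3.1]{Herr}. In the plane, use the Hankel transform and $|J_0(x)|\ls\langle x\rangle^{-1/2}$. The Cauchy--Schwarz inequality gives the case $p=\infty$, which suffices if $K=1$. If $K\ge2$, Plancherel's theorem in time gives the constant $K^{-1/2}\mathsf m_K$ for $p=2$, and we interpolate.

By Minkowski's inequality and $V^2\subset U^p$, if $J$ runs over a partition into intervals of length $\ell$,
\begin{equation}\label{square}
\Big\|\Big(\sum_J|\mathbf 1_J(D)v_K(\cdot,r)|^2\Big)^{1/2}\Big\|_{L^p(I)}\ls\ell^{\frac12-\frac2p}\,\mathsf m_K(r)\|v_K\|_{V^2}.
\end{equation}
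Take $\ell=K$ and $p=q>4$, and use $\|f\|_{L^\infty}\ls\|f\|_{L^q}^{q/(q+2)}\|f\|_{H^1}^{2/(q+2)}$ on $\mathcal A$. This bounds $\|v_K\|_{L^qL^\infty(\mathcal A)}$ by $CK^{q/(2q+4)}\|v_K\|_{V^2}$ and completes (i).

Define
\[
\|z\|_Z=\sup_{K,r}K^{2/5}\mathsf m_K(r)^{-1}\|z_K^\flat(\cdot,r)\|_{L^5(I)}+\|z\|_{L^4(I,L^\infty(r\ge1))},
\]
omitting the last term if $M$ is compact. In the plane, the radial kernel of $e^{it\Delta_0}$ is $O((rr'|t|)^{-1/2})$, so the $TT^*$ argument gives $\|r^{1/2}e^{it\Delta_0}f\|_{L^4L^\infty}\ls\|f\|$. With $(\mathrm H_0)$ and (\ref{square}) we obtain $Z\ls X$. Smallness on short intervals follows by approximating $z$ with finitely many of its dyadic pieces.

In the noncompact case, the part of the nonlinearity cut off to $r\geq2$ is estimated in $L^1H^\sigma$ by (\ref{prod}). It remains to bound $\iint a\,v_0v_1\cdots v_5$, where $a\in C_c^\infty(M_0)$ is radial, $v_j$ has frequency $K_j$, $v_0$ is the dual function, and $K_1\ge\dots\ge K_5$. Complex conjugates play no role. Write $a=\sum a_L$, where $a_L$ has spectrum in $[0,2L]$ and $\|a_L\|_{L^\infty}\ls L^{-10}$.

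The product $a_Lv_2\cdots v_5$ has spectrum in $[0,CLK_2]$. Hence $K_0\ls LK_1$. Moreover, if $v_0$ and $v_1$ are cut into spectral intervals of length $LK_2$, each interval interacts with a bounded number of others. At fixed $r$, apply the Cauchy--Schwarz inequality to these intervals, then (\ref{square}) with $p=5$ to $v_0,\dots,v_4$ and with $p=\infty$ to $v_5$. For the integral in $r$, use
\[
\mathsf m_{K_0}\mathsf m_{K_1}h_0\le1,\qquad\|\mathsf m_{K_j}\|_{L^3(dr)}\ls K_j^{1/6}\ \ (j=2,3,4),\qquad\mathsf m_{K_5}\le K_5^{1/2}.
\]
With $n_j=K_j^{1/2}\|v_j\|_{V^2}$, the result is at most a constant times
\[
L^{-9}\Big(\frac{K_5}{K_2}\Big)^{\frac1{30}}\Big(\frac{K_5}{K_3}\Big)^{\frac7{30}}\Big(\frac{K_5}{K_4}\Big)^{\frac7{30}}\|v_0\|_{V^2}\|v_1\|_{V^2}\,n_2n_3n_4n_5 .
\]
Here $n_3$ and $n_4$ may be replaced by $Z$ norms. Sum over $K_3,K_4\ge K_5$, apply Schur's test to $(K_2,K_5)$ and to $(K_0,K_1)$, and sum over $L$. This proves (\ref{multi}).
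\end{proof}

With $H=0$ we obtain a continuous flow on $H^{\sigma_0}_{\rm r}$. If $u_0\in H^1$, then $u\in L^4L^\infty$ on compact subintervals of its lifespan. The bound $\|F(u)\|_{H^m}\ls\|u\|_{L^\infty}^4\|u\|_{H^m}$ then propagates $H^1$ regularity, $H^2$ regularity under $(\mathrm H_1)$, and all regularities under $(\mathrm H_\infty)$.

\subsection{Self-similar profiles and the Merle--Rapha\"el estimates}
On the line, let $Q(y)=3^{1/4}(\cosh2y)^{-1/2}$, $\Lambda=\frac12+y\pa_y$, $P(U)=\im\int\bar U\pa_xU$ and $\Gamma_b=e^{-\pi/|b|}$. Consider
\begin{equation}\label{forced}
i\pa_tU+\pa_x^2U+F(U)=G .
\end{equation}
The following estimates for $G=0$ are taken from \cite{MR06}: Proposition 1, Lemma 5, Proposition 2, and the bounds on the Lyapunov functional. See also \cite{MR03,R05}, the summary in \cite[Section 1.3]{Fan}, and the versions on finite intervals in \cite{PR} and \cite[Section 10]{G}. The quantity called $\Gamma_b$ there lies between two powers of ours that are close to $1$. We have merged the small parameters into a single one, $\eta$.

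\begin{pro}[Merle--Rapha\"el]\label{MR}
Let $0<\eta\le1/100$. There are $c,C>0$ and smooth even profiles $\tilde Q_b$, supported in $|y|\le2/|b|$, such that $e^{iby^2/4}\tilde Q_b$ is real, $\|e^{c|y|}(\tilde Q_b-Q)\|_{C^3}\to0$ as $b\to0$, and
\[
|E(\tilde Q_b)|\le\Gamma_b^{1-\eta},\qquad|\tilde Q_b''-\tilde Q_b+ib\Lambda\tilde Q_b+F(\tilde Q_b)|\le\Gamma_b^c .
\]
Let $\alpha>0$ be small. Call $U\in H^1\setminus\{0\}$ \emph{admissible} if $\|U\|^2\le\|Q\|^2+\alpha$, $|E(U)|\le\alpha\|\pa_xU\|^2$ and $|P(U)|\le\alpha\|\pa_xU\|$. If in addition $P(U)=0$, then
\[
U(x)=\lambda^{-1/2}(\tilde Q_b+\var)(y)e^{i\gamma},\qquad y=\frac{x-x_0}{\lambda},\qquad|b|+\|\var\|_{H^1}=o_{\alpha\to0}(1),
\]
where the parameters are determined by the orthogonality of $\var$ to $y\tilde Q_b$, $y^2\tilde Q_b$, $i\Lambda\tilde Q_b$ and $i\Lambda^2\tilde Q_b$. Put
\[
\mathcal E=\int|\pa_y\var|^2+\int|\var|^2e^{-|y|},\qquad e=\lambda^2|E(U)|+\lambda|P(U)|,\qquad ds=\frac{dt}{\lambda^2}.
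\]
Along the flow of (\ref{forced}) with $G=0$,
\begin{gather}
\Big|\frac{\lambda_s}\lambda+b\Big|+|b_s|\le C(\mathcal E+e+\Gamma_b^{1-\eta}),\label{M1}\\
|\gamma_s-1|+\frac{|(x_0)_s|}\lambda\le C(\mathcal E^{1/2}+e+\Gamma_b^{1-\eta}),\label{M1b}\\
b_s\ge c\,\mathcal E-C(e+\Gamma_b^{1-\eta}).\label{M2}
\end{gather}
Moreover there is a functional $\mathcal J=f(b)+(\var,\Theta_b)+\int\varphi(y/A_b)|\var|^2$ such that, if $b>0$, $\mathcal E\le\Gamma_b^{4/5}$ and $e\le\Gamma_b^{20}$, then
\begin{equation}\label{M3}
\mathcal J_s\le-2\Gamma_b^{1+\eta},\qquad c\,\mathcal E-\Gamma_b^{1-\eta}\le\mathcal J-f(b)\le\Gamma_b^{-\eta}(\mathcal E+\Gamma_b).
\end{equation}
Here $f'(b)\approx b$, $\varphi$ is a fixed cut-off, and $A_b$ is a small negative power of $\Gamma_b$. The function $\Theta_b$ is supported in $|y|\ls A_b$ and is bounded together with its first derivatives in $(b,y)$.
\end{pro}

If $P(U)\ne0$, we put $\xi=P(U)/\|U\|^2$ and decompose $e^{-i\xi x}U$. After a change of phase,
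\begin{equation}\label{dec}
U(x)=\lambda^{-1/2}(\tilde Q_b+\var)(y)e^{i\gamma+i\lambda\xi y},\qquad\lambda|\xi|\ls e .
\end{equation}
By Galilean invariance, (\ref{M1})--(\ref{M3}) still hold.

These inequalities bound the derivatives of certain functions of $U$ along a vector field, at one instant. A source adds their derivatives in the direction $-iG$. Differentiating $\xi$ and the orthogonality conditions shows that these are $O(\|G\|)$ for $\log\lambda$, $b$ and $\gamma$, $O(\lambda\|G\|)$ for $x_0$, and $O(\lambda^{-1}\|G\|)$ for $\xi$. The formula for $\mathcal J$ then gives $O(\Gamma_b^{-1}\|G\|)$. Consequently, \emph{for solutions of (\ref{forced}), the bounds (\ref{M1})--(\ref{M2}) hold with $e+\lambda^2\|G\|$ in place of $e$, and $C\Gamma_b^{-1}\lambda^2\|G\|$ must be added to the bound on $\mathcal J_s$.}

\section{Precise statement of the results}

\subsection{Statement of the theorems}
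We say that a radial solution \emph{concentrates on the circle} $\mathcal C=\{r=r_*\}$, $0<r_*<\rho$, at time $T$ if there are $\lambda(t)\to0$, $r(t)\to r_*$, $\gamma(t)$ and $u^*$ such that
\begin{equation}\label{conc}
u(t)-\mathcal Q(t)\to u^*\ \text{ in }L^2(M),\qquad\mathcal Q(t)=\frac{\psi(r)}{\lambda(t)^{1/2}}\,Q\Big(\frac{r-r(t)}{\lambda(t)}\Big)e^{i\gamma(t)},
\end{equation}
as $t\to T$. Here $\psi\in C_c^\infty(0,\rho)$ equals $1$ near $r_*$. In this case $|u(t)|^2\rightharpoonup\|Q\|^2\delta_{\mathcal C}+|u^*|^2$, where $\delta_{\mathcal C}$ is the arclength measure.

A \emph{regular ring} is a solution $u\in C([0,T),H^2_{\rm r})$ that concentrates on a circle, satisfies $\|\nabla u\|\approx1/\lambda_*$ near $T$, and belongs to $L^4((0,T),L^\infty)$ near the poles. The solutions of \cite{G} are regular rings, by Theorem 2 of that paper and by interpolation between its estimates \textbf{B7}.

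\begin{thm}\label{stab}
Assume $(\mathrm H_0)$ and let $\sigma_0$ be as in (\ref{sigma}). There is a nonempty open set $\mathcal P\subset H^{\sigma_0}_{\rm r}(M)$ such that every solution with $u_0\in\mathcal P$ blows up at a finite time $T$ and has the following properties.

\noindent 1) It concentrates on a circle $\{r=r_*\}$.

\noindent 2) The scale in (\ref{conc}) satisfies $\lambda(t)/\lambda_*(t)\to1$.

\noindent 3) If $u_0\in H^1$, then $\lambda_*(t)^2\|\nabla u(t)\|^2\to2\pi h(r_*)\|Q'\|^2$.

\noindent Under $(\mathrm H_1)$, the set $\mathcal P\cap H^2$ consists exactly of the initial data of regular rings.
\end{thm}

\begin{thm}\label{instab}
Assume $(\mathrm H_0)$ and $(\mathrm H_\infty)$. Let $\mathcal K\subset S^1$ be closed and nonempty, let $m\ge1/2$, and let $u_0\in\mathcal P\cap H^m$. Every neighborhood of $u_0$ in $H^m(M)$ contains some $v_0\in H^2$ whose solution blows up at a finite time $T$ in the following way, for some $r_*\in(0,\rho)$.

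\noindent 1) The set of points near which $v$ is unbounded as $t\to T$ is exactly $\{r=r_*,\ \theta\in\mathcal K\}$.

\noindent 2) $v(t)-\mathbf 1_{\mathcal K}(\theta)\mathcal Q(t)$ converges in $L^2(M)$, with $\mathcal Q$ as in (\ref{conc}) and $\lambda/\lambda_*\to1$.
\end{thm}

If $\mathcal K$ is a point, $v$ blows up at one point and concentrates no mass. Theorem \ref{short} follows from these two statements.

\subsection{Description of the set of blow up initial data}
An admissible $U\in H^2(\R)$ with $\lambda<1$ is \emph{prepared} if
\[
\|U\|^2\le\|Q\|^2+\frac\alpha2,\qquad b\ge|\log\lambda|^{-1/2},\qquad e\le\lambda^{1/4},\qquad\mathcal E\le\Gamma_b^{6/7}.
\]
Unless stated otherwise, $\eta=1/100$. Put $\delta=(1-\sigma_1)/100$. We identify functions supported in $(0,\rho)$ with radial functions on $M$.

\begin{pro}\label{main}
Let $z_*\in H^{\sigma_0}_{\rm r}$, and let $\psi\in C_c^\infty(0,\rho)$ be a cut-off equal to $1$ near a compact interval $J$. There is $\delta_1>0$ such that the conclusions 1)--3) of Theorem \ref{stab} hold whenever $u(t_0)=U_0+z_0$ with:

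\noindent\textbf{A1.} $U_0$ is prepared and supported in $J$, with scale $\lambda_0<\delta_1$;

\noindent\textbf{A2.} $\|U_0\|_{H^2}\le\lambda_0^{-2-\delta/2}$;

\noindent\textbf{A3.} $\|z_0-z_*\|_{H^{\sigma_0}}<\delta_1$.

\noindent If $u(t_0)\in H^1$, then moreover $u\in L^4((t_0,T),L^\infty)$ near the poles.
\end{pro}

We define $\mathcal P$ as the set of data whose solution has this form at some time $t_0\ge0$, for some $(z_*,\psi,J)$. It is open, because \textbf{A3} is an open condition and the flow is continuous.

To see that $\mathcal P$ is nonempty, fix a small $b>0$. There is $a=O(\Gamma_b^{1-\eta})$ such that $(1+a)\tilde Q_b$ has zero energy. This function is even, so $e=0$. Its parameters differ from those of $\tilde Q_b$ by $O(a)$, and $\mathcal E\ls a^2$. After concentrating it at an interior point of $J$ with a sufficiently small scale, we get \textbf{A1} and \textbf{A2}.

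\medskip

\textbf{Sketch of the proof.} For Theorem \ref{stab} we write $u=\psi U+z$, in the spirit of Bourgain's decomposition into high and low frequencies \cite{B}. The function $U$ is smooth and solves (\ref{forced}) on the line, while $z$ is rough and does not blow up. The errors due to the geometry have size about $\lambda^{-1-\sigma}$ in $H^\sigma$. This is integrable in time for $\sigma<1$, so they can all be assigned to $z$. The dangerous coupling is $F'(U)z$. Its low frequencies are assigned to $U$, and its high frequencies cross the circle too fast to matter.

For Theorem \ref{instab} we start from $u(t-\tau(\theta),r)$, where the delay $\tau\ge0$ vanishes exactly on $\mathcal K$. A variable blow up time is used to prescribe singular sets of ODE type in \cite{CMZ}. Here the profile is not explicit, and we correct it by solving the linearized equation around a log log solution. The delay is switched on only when $T-t$ is a small power of $\tau(\theta)$. This makes each correction smaller than the previous one, and it leaves the approximate solution equal to $u$ at earlier times. We then integrate backward from the blow up time, as in \cite{M}.

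Sections \ref{sforced}--\ref{sradial} prove Theorem \ref{stab}, and Sections \ref{slin}--\ref{sconc} prove Theorem \ref{instab}.

\section{The log log regime with a source term}\label{sforced}

In this section $U\in C([t_0,t_1),H^2(\R))$ solves (\ref{forced}), with $G$ continuous in $H^1$ and
\begin{equation}\label{G}
\|G\|_{H^j}\le C_0\|U\|_{H^1}^{8/5+j},\qquad j=0,1 .
\end{equation}
When $\|U\|\ls1$ and $\|U\|_{H^1}\approx1/\lambda$, differentiating the conserved quantities gives
\begin{equation}\label{drift}
|\pa_t\|U\|^2|+\lambda^2|\pa_tE(U)|+\lambda|\pa_tP(U)|\ls\lambda^{-2+2/5}.
\end{equation}
The first lemma is the bootstrap of \cite{R06,PR}, with a source.

\begin{lem}\label{trap}
Suppose that $U(t_0)$ is prepared, with $\lambda_0$ small in terms of $\eta,\alpha,C_0$. Then on $[t_0,t_1)$ the function $U$ is admissible, $\|U\|^2\le\|Q\|^2+3\alpha/4$, and
\begin{equation}\label{regime}
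\begin{gathered}
b\ge|\log\lambda|^{-1/2},\qquad e\le\lambda^{1/4},\qquad\mathcal E\le\Gamma_b^{5/6},\\
\Big|\frac{\lambda_s}\lambda+b\Big|+|b_s|+|\gamma_s-1|+\frac{|(x_0)_s|}\lambda\le\Gamma_b^{1/4}.
\end{gathered}
\end{equation}
The scale $\lambda$ decreases, $\int_t^{t_1}\lambda^{-1}dt'\le4\lambda(t)/b(t)$, and for $p>0$
\begin{equation}\label{ints}
\begin{gathered}
\int_{t_0}^t\lambda^{-2+p}\ls\lambda_0^{p/2},\qquad\int_{t_0}^t\lambda^{-2}\ls|\log\lambda|^{3/2},\\
\int_{t_0}^t\lambda^{-2-p}\ls\lambda^{-p}|\log\lambda|^{1/2}.
\end{gathered}
\end{equation}
If $\lambda\to0$ as $t\to t_1=T$, then $b\approx1/\log|\log(T-t)|$, and all limit points of $\lambda^2/\lambda_*^2$ lie in $[1-2\eta,1+\eta]$.
\end{lem}

\begin{proof}
Work on the largest interval on which $U$ is admissible, $\lambda\le2\lambda_0$, $2b\ge|\log\lambda|^{-1/2}$, $e\le2\lambda^{1/4}$ and $\mathcal E\le\Gamma_b^{4/5}$. There $\lambda^{1/4}\le\Gamma_b^{30}$, so the source is negligible in Proposition \ref{MR}. We get the second line of (\ref{regime}) and $\mathcal J_s\le-\Gamma_b^{1+\eta}$.

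It follows that $-\lambda_s/\lambda\ge b/2$, that $|\log\lambda|-b^{-2}$ increases, and that $(\lambda/b)_s\le-\lambda/4$. This gives the lower bound on $b$ and the bound on $\int\lambda^{-1}$. It also gives $ds\le2|\log\lambda|^{1/2}d|\log\lambda|$, hence (\ref{ints}). By (\ref{drift}), the mass varies by $O(\lambda_0^{1/5})$ and
\[
(\lambda^{-1/4}e)_s\le-\tfrac38b\,\lambda^{-1/4}e+C\lambda^{3/20}.
\]
Thus $e\le\lambda^{1/4}$ persists.

Suppose $\mathcal E(s)>\Gamma_{b(s)}^{6/7}$, and let $s'<s$ be the last time of equality. By (\ref{M2}), $b$ increases on $[s',s]$. Hence $\mathcal J-f(b)$ decreases there, and (\ref{M3}) gives
\[
c\,\mathcal E(s)\le\Gamma_{b(s)}^{1-\eta}+2\Gamma_{b(s')}^{6/7-\eta}\le c\,\Gamma_{b(s)}^{5/6}.
\]
All the assumed bounds have been improved, so they hold on $[t_0,t_1)$.

If $\lambda\to0$, then $s\to\infty$. Put $\beta=f^{-1}(\mathcal J)$. By (\ref{M3}), $|\beta-b|\le\Gamma_b^{1/2}$ and $\beta_s\le-\Gamma_b^{1+\eta}$, so $(\Gamma_\beta^{-1-\eta})_s\ge1$. By (\ref{M2}), $(\Gamma_b^{-1+2\eta})_s\le1$. Therefore the limit points of $\pi^{-1}b\log s$ lie in $[1-2\eta,1+\eta]$. Then $|\log\lambda|\approx s/\log s$ and
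\[
-\frac d{dt}\big(\lambda^2\log|\log\lambda|\big)=(2+o(1))\,b\log s .
\]
Integrating from $t$ to $T$ finishes the proof.
\end{proof}

Conversely, the log log speed forces the solution to become prepared.

\begin{lem}\label{enter}
Let $t_1=T$. If $\|U\|_{H^1}\approx1/\lambda_*$ and $\limsup_{t\to T}\|U\|^2<\|Q\|^2+\alpha/2$, then $U$ is prepared along a sequence of times tending to $T$.
\end{lem}

\begin{proof}
Integrating (\ref{drift}), we see that near $T$ the function $U$ is admissible, $\lambda\approx\lambda_*$ and $e\le\lambda^{1/3}$. In particular $|\log\lambda|\approx s/\log s$. Eliminating $\mathcal E$ between (\ref{M1}) and (\ref{M2}) gives
\[
-\lambda_s/\lambda\le2\max(b,0)+Cb_s+C\lambda^{1/3}.
\]
After integration, this shows that $b(s_1)\ge c/\log s_1$ for arbitrarily large $s_1$. After such a time, and as long as $b\ge b(s_1)$, we have $\Gamma_b\ge s^{-C}\gg\lambda^{1/3}$. Hence $b_s\ge c'\Gamma_{b(s_1)}^{6/7}$ as long as $\mathcal E>\Gamma_b^{6/7}$. Since $b$ is bounded, there is a first $s_2\ge s_1$ with $\mathcal E\le\Gamma_b^{6/7}$. At that time $b\ge c/\log s_2\ge|\log\lambda|^{-1/2}$.
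\end{proof}

\section{Higher norms and exterior energy}

We treat two cases together. In the first, $u$ solves (\ref{forced}) on the line, $m=2$, and $\|G\|_{H^j}\ls\lambda^{-2-j}$ for $j\le2$. In the second, $u$ is a radial solution of (\ref{nls}) and $G=0$; here $m=2$ under $(\mathrm H_1)$, or $m\geq2$ is any even integer under $(\mathrm H_\infty)$. In both cases $u\in C([t_0,t_1),H^m)$, and $\lambda\le1$ is a nonincreasing function with $\|u\|+\lambda\|u\|_{H^1}\ls1$. The first lemma uses the modified energy of \cite{RS09,G}.

\begin{lem}\label{high}
In the second case, suppose that $u$ is small in $L^4((t_0,t_1),L^\infty)$ on fixed caps around the poles. Then $Y=1+\lambda^m\|u\|_{H^m}$ satisfies
\[
Y(t)\ls Y(t_0)+\Big(1+\int_{t_0}^t\lambda^{-2}\Big)^{2m}.
\]
\end{lem}

\begin{proof}
Let $\zeta$ vanish near the poles, with $1-\zeta$ supported in the caps; on the line $\zeta=1$. Put $p=\Delta^{m/2-1}u$, $B=\zeta|u|^2\bar u^2$ and
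\[
E_m=\|\Delta p\|^2-2\re\int B(\pa_rp)^2 .
\]
We have $\pa_tp=i\Delta p+i\Delta^{m/2-1}(F(u)-G)$, and
\begin{align*}
\frac d{dt}\|\Delta p\|^2&=-2\im\int\Delta^{m/2}(F(u)-G)\,\Delta\bar p,\\
\frac d{dt}\int B(\pa_rp)^2&=\int\pa_tB\,(\pa_rp)^2-2\int(B\Delta p+\pa_rB\,\pa_rp)\,\pa_tp .
\end{align*}
The two terms $4\im\int B(\Delta p)^2$ cancel in $E_m'$. The part of the first integral carrying the factor $1-\zeta$ is $O(\|u\|^4_{L^\infty(\rm caps)}\|u\|_{H^m}^2)$. The terms containing $G$ are $O(\lambda^{-6}Y)$.

The other terms are integrals, away from the poles, of products of derivatives of $u$ of order at most $m$. They have either ten factors and total order at most $2m-2$, or six factors and total order at most $2m$. If the total order is $2m$, at least three factors are differentiated. By interpolation and (\ref{sob}), in this region $|u|\ls\lambda^{-1/2}$ and
\[
\|\pa_r^ku\|\ls\lambda^{-k}Y^{\frac{k-1}{m-1}}\ \ (1\le k\le m),\qquad|\pa_r^ku|\ls\lambda^{-k-\frac12}Y^{\frac{k-1/2}{m-1}}\ \ (1\le k<m).
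\]
Putting the two factors of highest order in $L^2$, we bound each of these terms by $C\lambda^{-2m-2}Y^{2-1/(2m)}$. In the same way, $|E_m-\|\Delta p\|^2|\ls\lambda^{-2m}Y^{2-1/(2m)}$. Since $\lambda$ is nonincreasing, $\bar Y=\sup_{[t_0,t]}Y$ satisfies
\[
\bar Y^2\ls Y(t_0)^2+\Big(1+\int_{t_0}^t\lambda^{-2}\Big)\bar Y^{2-\frac1{2m}}+\|u\|_{L^4L^\infty(\rm caps)}^4\bar Y^2 .\qedhere
\]
\end{proof}

The second lemma rests on the weighted interpolation inequality of \cite{OT}.

\begin{lem}\label{ext}
Let $\chi(r)$ be a bounded Lipschitz function vanishing near the poles. There is $\delta_0>0$, depending only on the mass and on $\inf_{\operatorname{supp}\chi}h$, with the following property. If $\int_{\operatorname{supp}\chi}|u|^2\mathbf 1_{|u|>C_1}\le\delta_0$ for some $C_1$ and all $t$, then $Y_\chi=1+\|\chi\pa_ru\|$ satisfies
\[
Y_\chi(t)\ls Y_\chi(t_0)+\int_{t_0}^t\big(\|\pa_tu\|+\|G\|_{H^1}+\lambda^{-1}\|G\|\big).
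\]
\end{lem}

\begin{proof}
Integrating $\pa_r(\chi|u|^2)$ gives $\|\chi|u|^2\|_{L^\infty}\le C\|\chi\pa_ru\|+C_\chi$. Hence $\int\chi^2|u|^6\le C\delta_0\|\chi\pa_ru\|^2+C'$. So $E_\chi=\int\chi^2(\frac12|\pa_ru|^2-\frac16|u|^6)$ is comparable to $Y_\chi^2$ up to an additive constant. Moreover
\[
E_\chi'=-2(\chi\chi'\pa_ru,\pa_tu)-(\chi^2G,\,i\Delta u+iF(u)).
\]
Integrate by parts in the term containing $\Delta u$, and bound the last term by $C\|\chi|u|^2\|_{L^\infty}\|G\|\|u\|_{L^6}^3$. This gives $|E_\chi'|\ls Y_\chi(\|\pa_tu\|+\|G\|_{H^1}+\lambda^{-1}\|G\|)$, which we integrate.
\end{proof}

\section{Control of the rough part}

We prove Proposition \ref{main}. Constants may depend on $z_*,\psi,J$, but not on $\lambda_0$. Let $\varphi$ be a smooth cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Given $U\in H^2(\R)\setminus\{0\}$, put
\[
z=u-\psi U,\qquad N=\|U\|_{H^1}^{31/30},\qquad z_{\rm lo}=\sum_K\varphi(K/N)z_K,\qquad z_{\rm hi}=z-z_{\rm lo}.
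\]
We define $U$ as the solution of (\ref{forced}) with
\[
U(t_0)=U_0,\qquad G=-\psi^3F'(U)z_{\rm lo}.
\]
The source is continuous in $t$ and locally Lipschitz in $U\in H^2$, so this problem is locally well posed while $u$ exists. Since $(i\pa_t+\Delta)(\psi U)$ is continuous in $H^1$, the function $z$ is locally in $X^{\sigma_0}$. It solves $i\pa_tz+\Delta z+F(z)=H$, where $H=-H_1-H_2-H_3-H_4$ and
\begin{align*}
H_1&=2\psi'\pa_rU+\psi''U+\frac{h'}h\pa_r(\psi U),&H_2&=(\psi^5-\psi)F(U),\\
H_3&=F(\psi U+z)-F(\psi U)-F'(\psi U)z-F(z),&H_4&=\psi^4F'(U)z_{\rm hi}.
\end{align*}
Let $[t_0,t_1)$ be the largest interval on which $u$ and $U$ exist and:

\noindent\textbf{B1.} $U$ is admissible, $\lambda\le2\lambda_0$ and $\|U\|_{H^2}\le\lambda^{-2-\delta}$;

\noindent\textbf{B2.} $t-t_0+\|H\|_{L^1((t_0,t),H^{\sigma_0})}\le\delta_*/2$.

\noindent By Proposition \ref{cauchy}, $\|z\|_{X^{\sigma_0}}\ls1$ on this interval. Fix a compact annulus $\mathcal A$ whose interior contains $\operatorname{supp}\psi$.

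\medskip

\textbf{Estimates for $U$.} On $\mathcal A$ we have $\|z_K\|_{H^j}\ls K^{j-1/2}$ for $j\le2$. So $\|z_{\rm lo}\|_{L^\infty}\ls\log N$ and $\|z_{\rm lo}\|_{H^2}\ls N^{3/2}\approx\lambda^{-31/20}$ there. Each coefficient $V$ of $F'(U)$ satisfies
\[
\|V\|\ls\lambda^{-\frac32},\quad\|V\|_{L^\infty}\ls\lambda^{-2},\quad\|V\|_{H^1}\ls\lambda^{-\frac52},\quad\|V\|_{H^2}\ls\lambda^{-\frac72-\delta}.
\]
Therefore $\|G\|_{H^j}\ls\lambda^{-8/5-j}$ for $j\le2$, and Lemma \ref{trap} applies. Lemma \ref{high} and (\ref{ints}) give $\lambda^2\|U\|_{H^2}\ls\lambda_0^{-\delta/2}+|\log\lambda|^6$. Thus \textbf{B1} is strictly improved. Note also that $\|\pa_tU\|\ls\lambda^{-2-\delta}$.

Let $\chi$ vanish near $J$ and equal $1$ on $\operatorname{supp}(1-\psi)$. By Lemma \ref{trap}, the support of the profile in (\ref{dec}) stays within distance $o(1)$ of $J$ as $\lambda_0\to0$. So the mass of $U$ on $\operatorname{supp}\chi$ is at most $\|\var\|^2\le\delta_0$. Lemma \ref{ext} and (\ref{ints}) yield
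\begin{equation}\label{out}
\|\chi U\|_{H^1}\ls1+\int_{t_0}^t\lambda^{-13/5}\ls\lambda^{-2/3}.
\end{equation}

\textbf{Estimates for $H$.} We claim that for some $c>0$ and for $\sigma\in\{\sigma_0,\sigma_1\}$,
\begin{equation}\label{Hb}
\|H\|_{L^1H^\sigma}\ls\lambda_0^c\,(1+\|z\|_{X^\sigma}).
\end{equation}
Each monomial of $H_3$ has between one and three factors $\psi U$. So (\ref{prod}), \textbf{B1} and (\ref{out}) give
\begin{gather*}
\|H_1\|_{H^\sigma}\ls\lambda^{-1-\sigma-\delta},\qquad\|H_2\|_{H^\sigma}\ls\lambda^{-\frac23(2+\sigma)},\\
\|H_3\|_{H^\sigma}\ls\lambda^{-1-\sigma}(1+\|z\|_{L^\infty(\mathcal A)})^4(1+\|z\|_{H^\sigma}).
\end{gather*}
All these exponents of $1/\lambda$ are less than $2$. The three terms therefore satisfy (\ref{Hb}), by (\ref{ints}), H\"older's inequality and Proposition \ref{cauchy}(i) with $q$ large.

For $H_4$, cut time into intervals $I$ of length one in the variable $s$; the last may be shorter. On each of them $\lambda$ varies by a bounded factor, and $|I|\ls\lambda^2\ls1/N$. Integrating $\pa_t|U|^8$ in time gives
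\[
\int\sup_{t\in I}|V|^2\,dx\ls\lambda^{-3}+\int_I\|U\|_{L^{14}}^7\|\pa_tU\|\ls\lambda^{-3-\delta}.
\]
We combine this with (\ref{kato}), which extends to $U^2$. When a derivative falls on $V$, we use instead $\|\pa_rV\|\ls\lambda^{-5/2}$ and $\|z_K\|_{L^\infty(\mathcal A)}\ls K^{1/2}\|z_K\|$. For $K\ge N$ and $f_K=\psi^4F'(U)z_K$ we obtain
\[
\|f_K\|_{L^2(I,L^2)}+K^{-1}\|f_K\|_{L^2(I,H^1)}\ls\lambda^{-\frac{3+\delta}2}N^{-\frac12}\|z_K^\flat\|_{U^2}.
\]
For $0<\sigma<1$ and bounded scalars $c_K$, real interpolation gives
\[
\Big\|\sum c_Kf_K\Big\|_{H^\sigma}^2\ls\sum K^{2\sigma}\big(\|f_K\|^2+K^{-2}\|f_K\|_{H^1}^2\big).
\]
Hence $\|H_4\|_{L^1(I,H^\sigma)}\ls\lambda^{1/60-\delta/2}\|z\|_{X^\sigma}$. Summing over $I$ with (\ref{ints}) proves (\ref{Hb}).

\medskip

\textbf{Blow up.} By (\ref{Hb}) and (\ref{ints}), \textbf{B2} is strictly improved, and $z$ has a limit in $H^{\sigma_0}$ at $t_1$. If $\lambda$ did not tend to $0$, Duhamel's formula would give a limit for $U$ in $H^2$. Both $u$ and $U$ would then continue, contradicting the choice of $t_1$. So $\lambda\to0$, $\|u\|_{H^{\sigma_0}}\to\infty$, and $t_1=T$. By Lemma \ref{trap}, $b\to0$, and $x_0$ has a limit $r_*$ with $|x_0-r_*|\ls\lambda/b$.

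\medskip

\textbf{Concentration on a circle.} We follow \cite{MR05b}. For $t$ near $T$, the proof of (\ref{out}) applies to any cut-off $\chi$ vanishing near $r_*$. So $\|(i\pa_t+\pa_x^2)(\chi U)\|\ls\lambda^{-8/5}$, which is integrable. Thus $U$ converges in $L^2$, outside every neighborhood of $r_*$, to some $U^*\in L^2(\R)$. In particular $\tilde U=U-\lambda^{-1/2}Q(y)e^{i\gamma}$ tends weakly to $U^*$.

Let $\Phi$ be a cut-off equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $\ell=\lambda\Gamma_b^{-1/4}$ and $\Phi_t=\Phi((x-r_*)/\ell(t))$; note that $\ell\to0$. The local mass identity on $[t,T)$ gives
\[
\Big|\int\Phi_t|U(t)|^2-\int\Phi_t|U^*|^2\Big|\ls\int_t^T\Big(\frac1{\ell(t)\lambda}+\|G\|\Big)\ls\frac{\Gamma_b^{1/4}}b+o(1).
\]
On the other hand $\int_{|y|\le3\Gamma_b^{-1/4}}|\var|^2\ls\Gamma_b^{-1/2}\mathcal E\to0$. Hence $\|\tilde U\|\to\|U^*\|$, and the convergence is strong. Since $z$ converges, we get (\ref{conc}).

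\medskip

\textbf{The exact speed.} Let $\eta'$ be arbitrarily small, and let $\alpha'$ be the corresponding constant. Choose a cut-off $\psi_1$, equal to $1$ near $r_*$, with $\|\psi_1U^*\|^2<\alpha'/2$. The function $\psi_1U$ solves (\ref{forced}) with source $\psi_1G+[\pa_x^2,\psi_1]U+(\psi_1^5-\psi_1)F(U)$. This source satisfies (\ref{G}), by \textbf{B1} and (\ref{out}). So Lemmas \ref{enter} and \ref{trap} apply to $\psi_1U$ with $\eta'$. Its scale is equivalent to $\lambda$, since both are equivalent to $\|Q'\|/\|\pa_xU\|$. Letting $\eta'\to0$ gives $\lambda/\lambda_*\to1$.

\medskip

\textbf{Data in $H^1$.} In this case $z$ is locally in $X^{\sigma_1}$. By (\ref{zb}) and (\ref{Hb}) it is bounded in $X^{\sigma_1}$ up to time $T$, hence in $L^4L^\infty$ and in $L^\infty L^6$. Near the poles $u=z$. Finally, since $\|\var\|_{L^6}\to0$ and $\|Q\|_{L^6}^6=3\|Q'\|^2$,
\[
\|\nabla u\|^2=2E(u)+\tfrac13\|u\|_{L^6}^6=(1+o(1))\,2\pi h(r_*)\lambda^{-2}\|Q'\|^2 .
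\]
Proposition \ref{main} is proved. \qed

\section{Regular rings}\label{sradial}

\textbf{End of the proof of Theorem \ref{stab}.} Assume $(\mathrm H_1)$. By Proposition \ref{main}, data in $\mathcal P\cap H^2$ generate regular rings. Conversely, let $u$ be a regular ring. Lemma \ref{high}, applied near $T$, gives $\|u\|_{H^2}\la\lambda_*^{-2}$, and so $\int_0^t\|\pa_tu\|\la1$. Away from $\mathcal C$ the trajectory is precompact in $L^2$, so Lemma \ref{ext} applies. It shows that
\begin{equation}\label{away}
\|u\|_{H^1}+\|u\|_{L^\infty}\la1\quad\text{away from $\mathcal C$ and the poles.}
\end{equation}
Let $\psi_0$ be a cut-off with small support, equal to $1$ near $r_*$, and put
\begin{equation}\label{cut}
U=\psi_0u,\qquad z=(1-\psi_0)u .
\end{equation}
Then $U$ solves (\ref{forced}) with
\[
G=[\pa_r^2,\psi_0]u-\psi_0\frac{h'}h\pa_ru+(\psi_0^5-\psi_0)F(u).
\]
We have $\|G\|_{H^j}\la\lambda_*^{-1-j}$ for $j=0,1$. By Lemma \ref{enter}, $U$ is prepared along a sequence of times tending to $T$. Next, $z\in L^4L^\infty$ and
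\begin{equation}\label{zeq}
i\pa_tz+\Delta z+F(z)=\big((1-\psi_0)^5-(1-\psi_0)\big)F(u)-[\Delta,\psi_0]u .
\end{equation}
The $H^{\sigma_0}$ norm of the right side is $\la\lambda_*^{-1-\sigma_0}$, which is integrable. By (\ref{prod}) and Gronwall's lemma, $z$ is bounded in $H^{\sigma_0}$, and then has a limit $z_*$ there. So \textbf{A1}--\textbf{A3} hold at some time, with $J=\operatorname{supp}\psi_0$, and $u_0\in\mathcal P$. \qed

\medskip

\textbf{Smooth rings.} From now on we assume $(\mathrm H_\infty)$. Since $\mathcal P$ is open, it suffices to prove Theorem \ref{instab} when $u_0\in\mathcal P$ lies in every Sobolev space and $m\ge3$ is an odd integer. We translate time so that $T=0$, put $x=r-r_*$, and keep $U$ as in (\ref{cut}). Fix $d>0$ such that $U=u$ for $|x|\le4d$. Lemma \ref{high} and the equation give
\begin{equation}\label{Ureg}
\|\pa_t^j\pa_x^kU(t)\|\la|t|^{-j-k/2}\qquad\text{for all }j,k .
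\end{equation}
By Lemmas \ref{enter} and \ref{trap}, $U$ satisfies (\ref{dec}) and (\ref{regime}) near $t=0$, with $\lambda\approx\lambda_*$ and $b\approx1/\log|\log|t||$.

Moreover, \emph{all derivatives of $u$ are bounded up to $t=0$ outside any neighborhood of $\mathcal C$.} To see this, suppose that $\|u\|_{H^k}\la1+|t|^{(l-k)/2}$ for all $k$, on all compact annuli avoiding $\mathcal C$ and the poles. This is true for $l=0$. For a cut-off $\chi$ supported in such an annulus, (\ref{away}) gives $\frac d{dt}\|\chi u\|_{H^k}\la1+|t|^{(l-k-1)/2}$. So the statement holds for $l+1$. For $l>k$ the same inequality shows that $\chi u$ is bounded in $H^k$. The right side of (\ref{zeq}) is then bounded in every $H^k$, and so is $z$, by Gronwall's lemma.

\section{Linearization around a log log solution}\label{slin}

For $k\in\R$, a transverse frequency, consider on $[-t_0,0)\times\R$ the equation
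\begin{equation}\label{lin}
i\pa_tw+\pa_x^2w-k^2w+F'(U)w=G .
\end{equation}
Let $\mathcal S^a$ be the Fr\'echet space of functions with $\|\pa_t^j\pa_x^lw(t)\|\ls|t|^{a-j-l/2}$ for all $j,l$.

\begin{lem}\label{flat}
(i) There is an absolute constant $C$ with the following property. Let $t_0$ be small, $G=0$, and $\mathsf n(t)^2=\lambda^2\|\pa_xw\|^2+(1+k^2\lambda^2)\|w\|^2$. For every $\delta'>0$, uniformly in $k$,
\[
\mathsf n(t')\ls_{\delta'}|t'|^{-\delta'}(t/t')^C\,\mathsf n(t),\qquad-t_0\le t\le t'<0 .
\]
(ii) Let $0<\kappa<1/2$. If $t_0$ is small, there is a continuous real linear map $\mathcal T:\mathcal S^{-1}\to\mathcal S^{-3\kappa}$ such that $w=\mathcal TG$ solves (\ref{lin}) with $k=0$.
\end{lem}

\begin{proof}
\textbf{A polynomial profile.} The operator $L_+^0=-\pa_y^2+1-5Q^4$ is invertible on even functions, also in polynomially weighted spaces. Put $\beta=b^2$. Solving order by order, we find real even Schwartz functions $p_j$ such that $R=Q+\sum_{j=1}^4\beta^jp_j$ satisfies
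\begin{equation}\label{Req}
-R''+R-\tfrac14\beta y^2R-R^5=O(\beta^5).
\end{equation}
The error is a polynomial in $\beta$ with Schwartz coefficients, and $L_+^0p_1=y^2Q/4$. By Proposition \ref{MR}, $\varrho=e^{iby^2/4}\tilde Q_b-R$ satisfies $L_+^0\varrho=\frac14\beta y^2\varrho+o(1)\varrho+O(\beta^5)$. Hence $\|\langle y\rangle^l\varrho\|_{H^2}\ls\beta\|\langle y\rangle^{l+2}\varrho\|+\beta^5$ for every $l$. Five iterations give $\varrho=O(\beta^5)$ in these norms. With $Q_b=e^{-iby^2/4}R$, we deduce from (\ref{regime}) that
\[
U=\lambda^{-1/2}(Q_b+\var')(y)e^{i\gamma},\qquad\|\var'\|_{L^\infty}+\|\pa_y\var'\|\ls b^8 .
\]
Write $w=\lambda^{-1/2}\phi(s,y)e^{i\gamma}$ and $G=\lambda^{-5/2}g(s,y)e^{i\gamma}$. Then
\begin{equation}\label{phi}
i\phi_s=(\mathcal H+k^2\lambda^2)\phi+g+O(b^8)\,i\Lambda\phi+O(b^8)\,i\pa_y\phi+\mathcal V\phi,
\end{equation}
where $\mathcal H=-\pa_y^2+1-ib\Lambda-F'(Q_b)$. The two coefficients $O(b^8)$ are real functions of $s$, and $\mathcal V$ has norm $O(b^8)$ on $L^2$ and on $H^1$. Since $|b_s|\le\Gamma_b^{1/4}$, derivatives falling on $b$ are negligible below. The computations are made for Schwartz functions and extend by density.

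\medskip

\textbf{Six directions.} Let $L_\pm=-\pa_y^2+1-\frac14\beta y^2-(3\pm2)R^4$. Conjugation by $e^{iby^2/4}$ turns $-i\mathcal H$ into $\mathcal B=L_-\im-iL_+\re$. From (\ref{Req}) and its derivatives we get, up to $O(b^8)$,
\begin{gather*}
L_-R=0,\qquad L_-(yR)=-2R',\qquad L_-(y^2R)=-4\Lambda R,\\
L_+R'=\tfrac12\beta yR,\qquad L_+\pa_\beta R=\tfrac14y^2R,\qquad L_+\Lambda R=-2R+\beta y^2R .
\end{gather*}
Put $(e_1,\dots,e_6)=(iR,\ b\Lambda R,\ ib^2y^2R,\ b^3\pa_\beta R,\ R',\ ibyR)$. Up to $O(b^8)$,
\[
(\mathcal Be_1,\dots,\mathcal Be_6)=b\,\big(0,\ 2e_1-e_3,\ -4e_2,\ -\tfrac14e_3,\ -\tfrac12e_6,\ -2e_5\big).
\]
Hence the numbers $c_j=(\phi,\,ie^{-iby^2/4}e_j)$ satisfy
\begin{equation}\label{ceq}
c_s=b\,\mathsf Mc+O\big((b^8+k^2\lambda^2)\|\phi\|+\|g\|\big),
\end{equation}
where $\mathsf M$ is a constant matrix with eigenvalues $0,0,\pm1,\pm2$.

\medskip

\textbf{An energy.} We use a mixed energy and virial functional of the kind introduced in \cite{RS11}. For a real function $a(y)$, put $\Lambda_a=\frac12a'+a\pa_y$. Take $a(y)=b^{-1/2}a_0(b^{1/2}y)$, where $a_0(y)=y$ on $[-1,1]$, $0\le a_0'\le1$, and $a_0'$ has compact support. Define
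\[
\mathcal H_a=-\pa_y^2+1+k^2\lambda^2-ib\Lambda_a-F'(Q_b),\qquad\mathcal F=(\mathcal H_a\phi,\phi).
\]
For a real function $\zeta(y)$, integration by parts gives
\begin{multline*}
2(\mathcal H_a\phi,\Lambda_\zeta\phi)=2\int\zeta'|\pa_y\phi|^2-\frac12\int\zeta'''|\phi|^2\\
+O\big(b\|\zeta a'-a\zeta'\|_{L^\infty}+\|\zeta\,|Q_b|^3\pa_yQ_b\|_{L^\infty}\big)\|\phi\|_{H^1}^2 .
\end{multline*}
This is $O(\|\phi\|_{H^1}^2)$ for $\zeta=1$ and for $\zeta=y$. It is at least $-Cb^{1/2}\|\phi\|_{H^1}^2$ for $\zeta=y-a$. The main part of (\ref{phi}) is $\phi_s=-i\mathcal H_a\phi-b\Lambda_{y-a}\phi$, and $k^2\lambda^2$ decreases. Therefore, if $g=0$ or $k=0$,
\begin{equation}\label{Feq}
\mathcal F_s\le Cb^{3/2}\mathsf n^2+C\,\mathsf n\,\|g\|_{H^1}.
\end{equation}
By Weinstein's theorem \cite{W}, the form $((-\pa_y^2+1-F'(Q))\phi,\phi)$ is coercive in $H^1$ when $\re\phi\perp Q,yQ,y^2Q$ and $\im\phi\perp\Lambda Q,Q',p_1$. These six functions are the limits of the normalized test functions that define $c$. Thus $\mathsf n^2\le C\mathcal F+C'b^{-6}|c|^2$, and for small $b$
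\[
\mathcal N:=\mathcal F+b^{-8}|c|^2\approx\mathsf n^2+b^{-8}|c|^2\ls b^{-8}\mathsf n^2 .
\]

\textbf{Proof of (i).} Both $k^2\lambda^2$ and $k^2\lambda^2b^{-6}$ are nonincreasing, so $[t,t']$ splits into at most three intervals. Fix a large constant $C_1$.

While $k^2\lambda^2\ge C_1$, we have $\mathcal F\approx\mathsf n^2$ and $\mathcal F_s\le Cb\mathcal F$. While $k^2\lambda^2\le b^6$, (\ref{ceq}) and (\ref{Feq}) give $\mathcal N_s\le Cb\mathcal N$. In both cases we integrate, using $\exp\int b\,ds\le(\lambda(t)/\lambda(t'))^2$.

In between we only use the bound $\pa_s\|\phi\|_{H^1}^2\ls\|\phi\|_{H^1}^2$. Since $\lambda_s/\lambda\le-b/2$, this interval has length $O(b(t')^{-2})$ in $s$. The loss is at most $\exp(C(\log|\log|t'||)^2)\ls_{\delta'}|t'|^{-\delta'}$.

\medskip

\textbf{Proof of (ii).} The matrix $\mathsf M-\kappa$ is hyperbolic. It has a stable space $E_{\rm s}$ of dimension four and an unstable space $E_{\rm u}$ of dimension two. So there is a quadratic form $q$, positive on $E_{\rm s}$ and negative on $E_{\rm u}$, with $2q(c,(\mathsf M-\kappa)c)\le-|c|^2$. Put $\mathcal G=\mathcal F+b^{-8}q(c)$. If $b$ is small in terms of $\kappa$, then (\ref{ceq}) and (\ref{Feq}) give
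\begin{equation}\label{Geq}
(\lambda^{2\kappa}\mathcal G)_s\le-\kappa b\lambda^{2\kappa}\mathcal N+Cb^{-9}\lambda^{2\kappa}\|g\|_{H^1}^2,\qquad\mathcal N_s\le Cb\mathcal N+Cb^{-9}\|g\|_{H^1}^2 .
\end{equation}
At the initial time $s_0$, let $\Pi$ be the plane of those $\phi$ in the real span of the $ie^{-iby^2/4}e_j$ for which $c\in E_{\rm u}$. On $\Pi$ we have $\mathsf n\ls b^{-3}|c|$, so $-\mathcal G\gtrsim\mathcal N$. On the other hand, $\mathcal G\ge0$ whenever $c\in E_{\rm s}$. Hence a solution with $\phi(s_0)\in\Pi$ and $c(s_1)\in E_{\rm s}$ satisfies, uniformly in $s_1$,
\[
\mathcal N(s_0)+\int_{s_0}^{s_1}b\lambda^{2\kappa}\mathcal N\,ds\ls\sup\|g\|_{H^1}^2 .
\]
By the second inequality in (\ref{Geq}), $\sup\lambda^{2\kappa}\mathcal N$ obeys the same bound.

The condition $c(s_1)\in E_{\rm s}$ consists of two linear equations for $\phi(s_0)\in\Pi$. The estimate shows that they have at most one solution, hence exactly one. This solution is linear in $G$ and bounded uniformly in $s_1$. We let $s_1\to\infty$ along a fixed ultrafilter, and use the limit as the initial value of $w=\mathcal TG$.

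Put $|w|_l=\sum_{j\le l}|t|^{j/2}\|\pa_x^jw\|$ and $[G]_l=\sup_t|t|\,|G|_l$. We have proved that $|w|_1\ls|t|^{-\kappa}[G]_1$. The function $\pa_x^lw$ solves (\ref{lin}) with a source whose norm $|\cdot|_1$ is $\la|t|^{-1-l/2}([G]_{l+1}+|w|_l)$, by (\ref{Ureg}). So (i), Duhamel's formula and induction give
\[
|w|_l\la|t|^{-C}[G]_l,
\]
with an exponent $C$ independent of $l$. Interpolating between $1$ and a large $l'$, we get $|w|_l\ls|t|^{-2\kappa}[G]_{l'}$. Time derivatives are then read off from the equation.
\end{proof}

\section{Delaying the blow up}

Choose a smooth function $\omega_0:S^1\to[0,1]$ that vanishes exactly on $\mathcal K$. Given an integer $p\geq1$ and a small parameter $\nu>0$, put
\[
n=4(m+p+6),\qquad\omega=\nu\omega_0(\theta),\qquad\tau=\omega^n,\qquad t'=t-\tau .
\]
In this section and the next, $\psi$ is a cut-off equal to $1$ for $|x|\le d$ and supported in $|x|\le2d$. Let
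\[
v^0=\psi\,u(t',r)+(1-\psi)\,u(t,r),\qquad\mathcal R(v)=i\pa_tv+\Delta v+F(v).
\]
Constants may depend on $m$ and $p$, but never on $\nu$.

\begin{pro}\label{app}
For small $\nu$ there is a smooth function $v^{\rm a}$, defined for $t<0$, such that
\begin{gather}
\|\mathcal R(v^{\rm a})\|_{H^m}\ls\nu|t|^p,\label{V1}\\
|v^{\rm a}-v^0|\ls1,\qquad|\pa_tv^{\rm a}|\la|t|^{-5/4},\qquad\|v^{\rm a}\|_{C^m}\ls|t|^{-m-1}.\label{V2}
\end{gather}
It equals $u$ where $|t|\ge\omega^4$ or $|x|\ge4d$. For $\theta\notin\mathcal K$ it extends smoothly to $t=0$.
\end{pro}

\begin{proof}
\textbf{Successive corrections.} We work where $\omega>0$, in the variables $(t',x,\theta)$, on the regions $\Omega_j=\{-2^{-j}\omega^4\le t'\le-\tau\}$. The angular derivative at fixed $t$ becomes $D_\theta=\pa_\theta-\tau'\pa_{t'}$. Write $W\in\mathcal O(a,\mu)$ if
\[
\|\pa_{t'}^i\pa_x^k\pa_\theta^lW\|_{L^2_x}\ls\omega^{\mu-l}|t'|^{a-i-k/2}\qquad\text{for all }i,k,l .
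\]
Since $\omega^n\le|t'|\le\omega^4$, we have for $a'\ge0$
\[
\mathcal O(a+a',\mu)\subset\mathcal O(a,\mu+4a'),\qquad\mathcal O(a-a',\mu)\subset\mathcal O(a,\mu-na').
\]
The operator $\pa_x$ lowers $a$ by $1/2$, and $D_\theta$ lowers $\mu$ by $1$. By (\ref{sob}), a product of five factors in $\mathcal O(0,\mu_i)$ lies in $\mathcal O(-1,\sum\mu_i)$. By (\ref{Ureg}), $U(t')\in\mathcal O(0,-1/4)$. Since $u$ is smooth away from $\mathcal C$, we also have $v^0-U(t')\in\mathcal O(0,n)$ on $|x|\le4d$.

The error $\mathcal R(v^0)$ is the sum of $\psi h^{-2}(\tau'^2\pa_t^2U-\tau''\pa_tU)(t')$ and of terms in $\mathcal O(0,n)$ supported in $d\le|x|\le2d$. So $\mathcal R(v^0)\in\mathcal O(-1,n-3)$.

Suppose that on $\Omega_j$ we have $v^j-v^0\in\mathcal O(0,n-4)$ and $\mathcal R(v^j)\in\mathcal O(-1,\mu)$, with $\mu=n-3+j$. Suppose also that both are supported in a compact subset of $|x|<4d$. Multiply $\mathcal R(v^j)$ by a cut-off in $t'/\omega^4$ that equals $1$ on $\Omega_{j+1}$. Extend it across $t'=-\tau$ by Seeley's operator \cite{Se} in the variable $t'/\tau$, so that it vanishes for $t'\ge-\tau/2$. The resulting function $G$ is defined for all $t'<0$, and $\pa_\theta^lG=O(\omega^{\mu-l})$ in $\mathcal S^{-1}$.

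Apply Lemma \ref{flat}(ii) with $\kappa=1/(6n)$, for each $\theta$. Since $\mathcal T$ does not depend on $\theta$,
\[
W=-\mathcal TG\in\mathcal O(-3\kappa,\mu)\subset\mathcal O(0,\mu-\tfrac12).
\]
Let $\psi_j\in C_c^\infty(-4d,4d)$ equal $1$ on the previous supports, and put $v^{j+1}=v^j+\psi_jW$. On $\Omega_{j+1}$,
\begin{multline*}
\mathcal R(v^{j+1})=[\pa_x^2,\psi_j]W+\frac{h'}h\pa_x(\psi_jW)+h^{-2}D_\theta^2(\psi_jW)\\
+\big[F(v^j+\psi_jW)-F(v^j)-F'(U(t'))\psi_jW\big].
\end{multline*}
The first two terms are in $\mathcal O(-\frac12,\mu-\frac12)$, and the third is in $\mathcal O(0,\mu-\frac52)$. Each monomial of the bracket has a factor $W$, a factor in $\mathcal O(0,n-4)$, and three factors in $\mathcal O(0,-\frac14)$. So all the terms are in $\mathcal O(-1,\mu+1)$, and the induction continues.

\medskip

\textbf{Vanishing at $t=0$.} Return to the variables $(t,x,\theta)$. The derivatives of order at most $l$ of $v^j$ are $O(\omega^{-n(l+1)})$, and those of $\mathcal R(v^j)$ are $O(\omega^{j-n(l+2)})$.

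Add to $v^j$ a polynomial $W_*=\sum_{i=1}^pt^iW_i(x,\theta)$, where $W_i$ is chosen recursively to cancel the Taylor coefficient of $t^{i-1}$ in the error. Then $W_*$ and $\mathcal R(v^j+W_*)$ are polynomials in derivatives of $v^j$ and of $\mathcal R(v^j)$, taken at times $0$ and $t$. Their form does not depend on $j$, and every monomial has a factor coming from $\mathcal R(v^j)$. So their derivatives of order at most $m+p+2$ are $O(\omega^{j-C})$, with $C=C(m,p)$. Fix $j\ge C+n$. Taylor's formula gives
\[
|\pa_{x,\theta}^{\,l}\mathcal R(v^j+W_*)|\ls\omega^n|t|^p,\qquad l\le m .
\]

\textbf{Gluing.} Let $\chi$ be smooth, equal to $1$ on $[-1/2,0]$ and to $0$ on $(-\infty,-1]$. Put
\[
v^{\rm a}=u+\chi(2^{j+1}t/\omega^4)\,(v^j+W_*-u),
\]
and $v^{\rm a}=u$ where $\omega=0$. At a fixed time $t<0$, the added term vanishes for $\theta$ near $\mathcal K$, so $v^{\rm a}$ is smooth.

Where the cut-off varies, $|t|\approx|t'|\approx\omega^4$. There $|v^j+W_*-u|\ls\omega^{n-6}$, and each derivative costs at most $\omega^{-4}$. So in this zone the derivatives of order at most $m$ of $\mathcal R(v^{\rm a})$ are $O(\omega^{n-4(m+5)})=O(\nu|t|^p)$. This proves (\ref{V1}).

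Finally $|v^j-v^0|\ls\omega^{n-4}|t'|^{-1/4}\le1$. Where the cut-off differs from $1$ we have $|t|\gtrsim\omega^4$, and so $|v^0-u|\ls\tau|t|^{-2}\ls1$. On the support of the correction, a derivative in $t$, $x$ or $\theta$ costs at most $|t|^{-1}$. With (\ref{Ureg}), this gives (\ref{V2}).
\end{proof}

\section{Conclusion}\label{sconc}

Let $S(t,t')$ be the propagator of $i\pa_tw+\Delta w+F'(v^{\rm a})w=0$ on $M$. Gronwall's lemma only bounds it by $\exp(C\int\lambda^{-2})$, which exceeds every power of $1/|t'|$. We need a polynomial bound.

\begin{lem}\label{back}
There is an exponent $C_m$, independent of $p$, such that uniformly in $\nu$
\[
\|S(t,t')\|_{H^m\to H^m}\ls|t'|^{-C_m},\qquad-t_0\le t\le t'<0 .
\]
\end{lem}

\begin{proof}
\textbf{One time interval.} Let $\vartheta>0$ be a small absolute constant, fixed below. Consider $[t_1,t_2]$ with $|t_1|=\mu^2$ small and $|t_2|\ge\mu^{2+2\vartheta}$. The letter $L$ denotes any quantity bounded by a constant times $\mu^{-C\vartheta}$, with $C$ absolute. Put $\|w\|_+^2=\|w\|^2+\mu^2\|\nabla w\|^2$, and let $\|\cdot\|_-$ be the dual norm. For a solution $w$, let $X=\sup_{[t_1,t_2]}\|w\|_+$ and $X_0=\|w(t_2)\|_+$. We claim that $X\le LX_0$.

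By (\ref{V2}), $|F'(v^{\rm a})|\le L\mu^{-2}$ and $|\pa_tF'(v^{\rm a})|\le L\mu^{-4}$. Also $v^{\rm a}$ is bounded for $|x|\ge d/2$. Differentiating $\|\nabla w\|^2-(F'(v^{\rm a})w,w)$ and $\|w\|^2$ in time, we obtain
\begin{equation}\label{X}
X^2\le L\Big(X_0^2+\mu^2X^2+\sup_t\int_{|x|\le d/2}|w|^2\Big).
\end{equation}

Cover $\{|x|\le d/2\}$ by coordinate squares of side $\mu^{1/2}$, with bounded overlap and centers $(r_j,\theta_j)$. Take cut-offs $\chi_j$ adapted to them, with $\sum\chi_j^2\ge1$ on this set. In the coordinates $x$ and $x'=h(r_j)\theta$, the function $w_j=\chi_jw$ solves on $\R^2$
\[
i\pa_tw_j+(\pa_x^2+\pa_{x'}^2)w_j+F'(U(t-\tau_j,x))w_j=f_j,\qquad\tau_j=\tau(\theta_j).
\]
We estimate $\|f_j\|_-$ in terms of the norm $\|w\|_+$ on the square. The coefficient of $\pa_{x'}^2$ has been changed by $O(\mu^{1/2})$, which costs $\mu^{-3/2}$. The commutator with $\chi_j$ and the first order term also cost at most $\mu^{-3/2}$. For the potential, (\ref{V2}) and (\ref{Ureg}) give, for $|x|\le d$,
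\begin{gather*}
|F'(v^{\rm a})-F'(U(t-\tau))|\la|t|^{-3/4},\\
|\pa_\theta F'(U(t-\tau))|\la\frac{\tau^{1-1/n}}{(|t|+\tau)^2}\le|t|^{-9/8}.
\end{gather*}
So freezing it costs $L\mu^{-7/4}$. Altogether $(\sum\|f_j\|_-^2)^{1/2}\le L\mu^{-7/4}X$.

On $[t_1,t_2]$, the forward propagator of the flat equation has norm at most $L$ for $\|\cdot\|_+$. Indeed, if $\tau_j\le\mu^{2-\vartheta}$, then $\lambda(t-\tau_j)\in[\mu/L,L\mu]$. We then apply Lemma \ref{flat}(i) to the sine and cosine transforms in $x'$. If $\tau_j>\mu^{2-\vartheta}$, the potential has norm $O(\mu^{-2})$ for $\|\cdot\|_+$, and Gronwall's lemma suffices.

For a solution $\tilde w$ of the homogeneous flat equation, $\frac d{dt}(iw_j,\tilde w)=(f_j,\tilde w)$. By duality,
\[
\|w_j(t)\|_-\le L\Big(\|w_j(t_2)\|_-+\int_t^{t_2}\|f_j\|_-\Big).
\]
Since $\|w_j\|^2\le\|w_j\|_-\|w_j\|_+$, we get $\sum\|w_j\|^2\le L(X_0+\mu^{1/4}X)X$. Insert this in (\ref{X}). If $\vartheta$ is small, then $L\mu^{1/4}\to0$ as $\mu\to0$, and the claim follows.

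\medskip

\textbf{Iteration.} Apply the claim on consecutive intervals with $|t_{i+1}|=|t_i|^{1+\vartheta}$. The loss on each of them, including the change of norm, is at most $(t_i/t_{i+1})^C$ once $|t_i|$ is small. Away from $t=0$, Gronwall's lemma suffices. This proves the lemma in $H^1$.

Now let $X_k=\sup_{[-t_0,t']}\|w\|_{H^k}$. Apply the $H^1$ bound to $\Delta^{(m-1)/2}w$. By (\ref{V2}), the commutator with the potential is bounded in $H^1$ by $|t|^{-C}\|w\|_{H^{m-1}}$, with $C=C(m)$. By interpolation,
\[
X_m\ls|t'|^{-C}\Big(\|w(t')\|_{H^m}+X_m^{\frac{m-2}{m-1}}X_1^{\frac1{m-1}}\Big),
\]
and Young's inequality concludes.
\end{proof}

\textbf{Construction of the exact solution.} Let $\mathsf N(w)=F(v^{\rm a}+w)-F(v^{\rm a})-F'(v^{\rm a})w$. The space $H^m$ is an algebra. By (\ref{V2}) we may enlarge $C_m$ to an integer, still independent of $p$, such that on the unit ball of $H^m$
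\[
\|\mathsf N(w)-\mathsf N(w')\|_{H^m}\ls|t|^{-C_m}(\|w\|_{H^m}+\|w'\|_{H^m})\|w-w'\|_{H^m}.
\]
Take $p=4C_m$. Consider the map
\[
w\mapsto-\int_t^0S(t,t')\,i\big(\mathcal R(v^{\rm a})+\mathsf N(w)\big)(t')\,dt'
\]
on the set of $w\in C([-t_0,0),H^m)$ with $\sup_t|t|^{-2C_m}\|w(t)\|_{H^m}\le\nu^{2/3}$. By Lemma \ref{back} and (\ref{V1}), its values have norm $O(\nu)$ and its Lipschitz constant is $O(\nu^{2/3})$. So for small $\nu$ it has a fixed point $w$, and $v=v^{\rm a}+w$ solves (\ref{nls}) on $[-t_0,0)$.

For small $\nu$ we have $v^{\rm a}(-t_0)=u(-t_0)$, hence $v(-t_0)\to u(-t_0)$ in $H^m$ as $\nu\to0$. By continuous dependence, $v$ extends back to the initial time, and its initial value tends to $u_0$ in $H^m(M)$.

\medskip

\textbf{Description of the singularity.} By (\ref{V2}), $v-v^0$ is bounded. The function $v^0$ is bounded away from $\mathcal C$. It is also bounded near every point with $\theta\notin\mathcal K$, because $\tau>0$ there. For $\theta\in\mathcal K$ it equals $u$, and $|u(t,r(t))|\to\infty$. This is assertion 1) of Theorem \ref{instab}.

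For each fixed $\theta$, the function $v^{\rm a}(t)-\mathbf 1_{\mathcal K}(\theta)\mathcal Q(t)$ converges in $L^2(h\,dr)$. This follows from (\ref{conc}) if $\theta\in\mathcal K$, and from Proposition \ref{app} otherwise. Its norm is bounded uniformly in $(t,\theta)$, and $w(t)\to0$. Dominated convergence gives assertion 2), and Theorem \ref{instab} is proved. \qed

\end{document}
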